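\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\acd}{\mathrm{acd}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Al}{\textup{\textsf{A}}}
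\newcommand{\Sy}{\textup{\textsf{S}}}

\begin{document}

\title[A relative Landau theorem]{A relative Landau theorem and the\\ typical character degree of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $N$ be a normal subgroup of a finite group $G$, and let $k(G)$ be
the number of irreducible characters of $G$. We prove that the index
of the solvable radical of $N$ is quasi-polynomially bounded in terms
of the ratio $k(G)/k(G/N)$. If $G$ is solvable, this ratio also bounds
the index of the fourth Fitting subgroup of $N$. We use these results
to show that a finite group in which a positive proportion of the
irreducible characters have bounded degree has a nilpotent-by-abelian
subgroup of bounded index.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems say that a finite group cannot be complicated
if its irreducible characters are few or small. E.~Landau~\cite{Landau}
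bounded the order of a finite group $G$ in terms of the number
$k(G)=|\Irr(G)|$ of its conjugacy classes. I.\,M.~Isaacs and
D.\,S.~Passman~\cite{IP} showed that if all the irreducible characters
of $G$ have bounded degree, then $G$ has an abelian subgroup of bounded
index.

More recent work asks how much can be recovered from statistical
information about $\Irr(G)$, such as the average character degree
$\acd(G)$. Following K.~Magaard and H.\,P.~Tong-Viet~\cite{MT} and
Isaacs, M.~Loukaki and A.~Moret\'o~\cite{ILM}, Moret\'o and
H.\,N.~Nguyen~\cite{MN} proved that $\acd(G)<16/5$ forces $G$ to be
solvable. Later Moret\'o~\cite{Moreto} bounded $|G|$ in terms of
$\acd(G)$ when the solvable radical $\bO_\infty(G)$ is trivial. One
mechanism is common to these proofs. The characters of small degree
tend to be trivial on some normal subgroup $N$, and one has to find
enough characters that are not trivial on $N$ to outweigh them.

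This leads to a problem in which degrees no longer appear. The
proportion of the irreducible characters of $G$ that are trivial on $N$
is $k(G/N)/k(G)$. What can be said about $N$ if this proportion is not
small? The case $N=G$ is Landau's theorem. In general
$k(G)/k(G/N)\leq k(N)$ by~\cite{Gallagher}, but the ratio may be far
smaller than $k(N)$. The version of Landau's theorem for normal
subgroups in~\cite{BFM} assumes that $|G:N|$ is fixed. Our first result
assumes nothing about $G/N$. (All logarithms are to base $2$.)

\begin{thmA}
There is an absolute constant $c$ such that, for every finite group $G$
and every normal subgroup $N$ of $G$,
\[\log|N:\bO_\infty(N)|\leq c\left(\log\frac{k(G)}{k(G/N)}\right)^{103}.\]
\end{thmA}

For $N=G$, a quasi-polynomial bound of this kind goes back to
L.~Pyber~\cite{Pyber}. We have not tried to optimize the exponent. The
groups $N=G=\Al_n$ show that it must be larger than $2$, so the bound
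has the right form.

The solvable part of $N$ behaves differently. We will see that
$k(G)/k(G/N)$ can be arbitrarily close to $1$ while $N$ is a $2$-group
of arbitrarily large derived length. The Fitting series
$\bF(N)=\bF_1(N)\leq\bF_2(N)\leq\cdots$ is nevertheless under control.

\begin{thmB}
Let $N$ be a normal subgroup of a finite solvable group $G$. Then
$|N:\bF_4(N)|$ is bounded in terms of $k(G)/k(G/N)$.
\end{thmB}

We have not been able to remove the hypothesis that $G$ is solvable
from Theorem~B. In the important case $N=G'$, however, we prove for
every finite group $G$ that $|G':\bF(G')|$ is bounded in terms of
$k(G)/|G:G'|$. This allows us to return to character degrees and obtain
a version of the Isaacs--Passman theorem in which only a small fraction
of the characters is constrained.

\begin{thmC}
Let $\varepsilon>0$, and let $G$ be a finite group with at least
$\varepsilon k(G)$ irreducible characters of degree at most $D$. Then
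$G$ has a normal subgroup $H$ such that $H'$ is nilpotent and both
$|G:H|$ and $k(H)/|H:H'|$ are bounded in terms of $\varepsilon$ and
$D$.
\end{thmC}

Conversely, bounds on $|G:H|$ and $k(H)/|H:H'|$ imply the hypothesis
for suitable $\varepsilon$ and $D$, as one sees by counting the
characters of $G$ that lie over linear characters of $H$. Thus
Theorem~C characterizes these groups. It shows that the median
character degree, or any other fixed quantile, bounds $|G:\bF_2(G)|$.
The same then holds for $\acd(G)$, since at least half of the degrees
are at most $2\acd(G)$. The Frobenius groups of order $q(q-1)$ show that
$\bF_2(G)$ cannot be replaced by $\bF(G)$ here.

We prove Theorems~A, B and~C in Sections~\ref{secA}, \ref{secB}
and~\ref{secC}. Theorems~A and~C rely on the classification of finite
simple groups. As in the work of Pyber~\cite{Pyber} and
T.\,M.~Keller~\cite{Keller} on lower bounds for $k(G)$, we use orbits of
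permutation groups on subsets. Counting these orbits is not enough for
us, because $k(G/N)$ may be much larger than their number. We study
instead how a randomly chosen conjugacy class acts.

\section{Proof of Theorem A}\label{secA}

We first fix notation. All groups are finite. Let $\alpha$ be a
$2$-cocycle of a group $H$ with values in $\CC^\times$. For commuting
$x,y\in H$, put $\langle x,y\rangle_\alpha=\alpha(x,y)/\alpha(y,x)$.
This number depends only on the cohomology class of $\alpha$, and it is
multiplicative in each variable on the centralizer of the other. The
element $x$ is \emph{$\alpha$-regular} if $\langle x,y\rangle_\alpha=1$
for all $y\in\bC_H(x)$. The number $k_\alpha(H)$ of $\alpha$-regular
classes equals the number of irreducible projective representations of
$H$ with factor set $\alpha$. For $L\leq H$, Frobenius reciprocity gives
\begin{equation}\label{index}
k_\alpha(H)/|H:L|\leq k_\alpha(L)\leq |H:L|\,k_\alpha(H).
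\end{equation}

If $H$ acts on a finite set $Y$, we define
\[k_\alpha(H,Y):=\sum_y k_\alpha(H_y),\]
where $y$ runs over representatives of the orbits. This is at least the
number of orbits. We omit $\alpha$ when it is trivial. For $x\in H$, let
$s_Y(x)$ be the number of orbits of $\bC_H(x)$ on the fixed points of
$x$ in $Y$.

\begin{lemma}\label{basic}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] $k_\alpha(H,Y)\geq k_\alpha(H)\sum_{y\in Y}|H:H_y|^{-2}$.
\item[(b)] $k_\alpha(H,Y)\geq\sum_x s_Y(x)$, where $x$ runs over
representatives of the $\alpha$-regular classes of $H$. Equality holds
if $\alpha$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $k_\alpha(H,Y)=\sum_{y\in Y}k_\alpha(H_y)/|H:H_y|$, so (a)
follows from~\eqref{index}. For (b), note that $k_\alpha(H,Y)$ counts
the $H$-orbits of pairs $(x,y)$ such that $x\in H_y$ is $\alpha$-regular
in $H_y$. The sum in (b) counts those orbits for which $x$ is
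$\alpha$-regular in $H$.
\end{proof}

Cocycles enter when we remove the kernel of an action. The next lemma
is standard Clifford theory in the form that we need.

\begin{lemma}\label{clifford}
Let $K\trianglelefteq X$, let $\Theta$ be a set of representatives of
the $X$-orbits on $\Irr(K)$, and put $H_\theta=X_\theta/K$ for
$\theta\in\Theta$.
\begin{enumerate}
\item[(a)] There are cocycles $\alpha_\theta$ of $H_\theta$ such that
$k(X,Y)=\sum_{\theta\in\Theta}k_{\alpha_\theta}(H_\theta,Y)$ for every
finite $X/K$-set $Y$. In particular,
$k(X)=\sum_{\theta\in\Theta}k_{\alpha_\theta}(H_\theta)$.
\item[(b)] Let $\cC$ be a union of conjugacy classes of $X/K$, and
suppose that each $H_\theta$ has at most $b$ classes contained in
$\cC$. Then at most $b|\Theta|$ classes of $X$ have image in $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_\theta$ be the cocycle associated with $\theta$, so that
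$|\Irr(L|\theta)|=k_{\alpha_\theta}(L/K)$ whenever
$K\leq L\leq X_\theta$ (see Chapter~11 of~\cite{Isaacs}). By the
Clifford correspondence, both sides of the formula in (a) equal the sum
of $|\Irr(X_y\cap X_\theta|\theta)|$ over representatives $(y,\theta)$
of the $X$-orbits on $Y\times\Irr(K)$.

For (b), let $E$ be the space of central elements of $\CC X$ supported
on the preimage of $\cC$. Let $e_\theta\in\CC K$ be the idempotent
associated with $\theta$, and let $f_\theta$ be the sum of its distinct
$X$-conjugates. Since the preimage of $\cC$ is a union of cosets of $K$,
we have $E=\bigoplus_{\theta\in\Theta} Ef_\theta$. An element
$z\in Ef_\theta$ is a sum of conjugates of $ze_\theta$ over a
transversal, and so is determined by $ze_\theta$. The element
$ze_\theta=e_\theta ze_\theta$ is supported on $X_\theta$ and commutes
with $X_\theta$. Its component in a coset $gK$ lies in
$g\,\CC Ke_\theta$ and commutes with $K$. Such elements form a space of
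dimension $1$, because $\CC Ke_\theta$ is a full matrix algebra.
Moreover, this component determines the components in all
$X_\theta$-conjugates of $gK$. Hence $\dim Ef_\theta\leq b$.
\end{proof}

We write $2^\Omega$ for the set of subsets of $\Omega$. The following is
Theorem~1 of L.~Babai and Pyber~\cite{BP}.

\begin{lemma}\label{BP}
There is an absolute constant $\beta>0$ with the following property. If
$t\geq4$ and $H\leq\Sym(\Omega)$ has no composition factor $\Al_m$ with
$m>t$, then $H$ has at least $2^{\beta|\Omega|/t}$ orbits on
$2^\Omega$.
\end{lemma}

The next result is the main step towards Theorem~A. The action in it
need not be faithful or transitive.

\begin{proposition}\label{subsets}
There is an absolute constant $n_0$ such that, whenever a group $X$ acts
on a set $\Omega$ of size $n\geq n_0$, we have
\[k(X,2^\Omega)\geq 2^{n^{1/100}}k(X).\]
\end{proposition}

\begin{proof}
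Put $u=n^{1/100}$. Suppose that $n$ is large and that the conclusion
fails. Applying Lemma~\ref{clifford}(a) to the kernel of the action, we
find $H\leq\Sym(\Omega)$ and a cocycle $\alpha$ of $H$ such that
\begin{equation}\label{contra}
k_\alpha(H,2^\Omega)<2^uk_\alpha(H).
\end{equation}
Let $\pi$ be the set of primes larger than $n^{1/50}$. We reach a
contradiction in three steps.

\medskip

1) \emph{Every $\pi$-element of $H$ is $\alpha$-regular.}

Let $\omega\in\Omega$ and let $H_\omega\leq J<L\leq H$, with $J$ maximal
in $L$. Call the primitive group $\overline L$ induced by $L$ on the
cosets of $J$ a \emph{component} of $H$, and let $m=|L:J|$ be its
degree. The $L$-translates of the orbit $\omega^J$ are $m$ disjoint
subsets of $\Omega$. The kernel of $L\to\overline L$ fixes all $2^m$
unions of them, and it has index at most $n|\overline L|$ in $H$. By
Lemma~\ref{basic}(a) and~\eqref{contra},
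\[2^m<2^un^2|\overline L|^2.\]
A primitive group of degree $m$ that does not contain $\Al_m$ has order
less than $50m^{\sqrt m}$, by~\cite[Corollary~1.1]{Maroti}. As $n$ is
large, every component of degree $m>n^{1/50}$ therefore contains
$\Al_m$.

Every composition factor of a permutation group is a composition factor
of one of its components. (This follows by induction, since the kernel
of the action on a system of blocks is a subdirect product of normal
subgroups of the groups induced on the blocks.) Thus, for $p\in\pi$,
each composition factor $S$ of $H$ is a $p'$-group or an alternating
group. Since $p>3$, we have $H^1(S,\FF_p)=H^2(S,\FF_p)=0$. By the
inflation-restriction sequence this property passes to extensions, so
$H^2(H,\FF_p)=0$. It follows that $H^2(H,\CC^\times)$ is a $\pi'$-group.
If $z$ is a $\pi$-element and $y\in\bC_H(z)$, then the order of
$\langle z,y\rangle_\alpha$ is both a $\pi$-number and a $\pi'$-number.
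Hence $z$ is $\alpha$-regular.

\medskip

2) \emph{At least a quarter of the $\alpha$-regular classes consist of
elements with at most $n^{1/6}$ cycles.}

Write $s(x)=s_{2^\Omega}(x)$. This is the number of orbits of $\bC_H(x)$
on the subsets of the set of cycles of $x$. Call an $\alpha$-regular
element $x$ \emph{bad} if $s(x)<2^{u+1}$. By Lemma~\ref{basic}(b)
and~\eqref{contra}, at least half of the $\alpha$-regular classes are
bad. A bad element has at most $u+1$ different cycle lengths, so its
order has at most $v:=(u+1)\log n$ prime divisors.

Let $x$ be a bad element with more than $n^{1/6}$ cycles. We have
$\beta n^{1/6-1/7}>u+1$, so Lemma~\ref{BP}, applied to the action on the
cycles of $x$, shows that $\bC_H(x)$ has a composition factor $\Al_m$
with $m>n^{1/7}$. The interval $(n^{1/50},n^{1/14}]$ contains at least
$n^{1/15}$ primes that do not divide the order of $x$. Let $\sigma$ be
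any set of such primes. Their sum is at most $n^{1/7}$, so $\Al_m$ has an
element of order $\prod_{p\in\sigma}p$. Hence $\bC_H(x)$ has an element
$z_\sigma$ of this order. Since
\[\bC_H(xz_\sigma)=\bC_H(x)\cap\bC_H(z_\sigma),\]
step~1) shows that $xz_\sigma$ is $\alpha$-regular. The elements
$xz_\sigma$ have different orders, so the class of $x$ gives rise to at
least $2^{n^{1/15}}$ different $\alpha$-regular classes.

On the other hand, $x$ is the $\tau$-part of $xz_\sigma$ for some set
$\tau$ of at most $v$ primes, none of them larger than $n$. A given
class therefore arises from at most $n^v$ classes of elements $x$. We
conclude that the number of bad classes with more than $n^{1/6}$ cycles
is at most
\[n^v2^{-n^{1/15}}k_\alpha(H)\leq k_\alpha(H)/4,\]
and the claim follows.

\medskip

3) A permutation of $\Omega$ with $j$ cycles has centralizer of order at
most $n^j$. The reciprocals of the centralizer orders, taken over the
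classes of $H$, add up to $1$. So step~2) gives
$k_\alpha(H)\leq4n^{n^{1/6}}$, and~\eqref{contra} yields
\begin{equation}\label{few}
k_\alpha(H)\leq k_\alpha(H,2^\Omega)<2^{n^{1/5}}.
\end{equation}
In particular, $H$ has fewer than $2^{n^{1/5}}$ orbits on $2^\Omega$. By
Lemma~\ref{BP}, it has a composition factor $\Al_m$ with $m>n^{1/2}$.
Every product of distinct primes from $(n^{1/50},n^{1/4}]$ is then the
order of an element of $H$, and such an element is $\alpha$-regular by
step~1). There are more than $n^{1/5}$ primes in this interval, which
contradicts~\eqref{few}.
\end{proof}

We now apply this to a non-abelian chief factor. The idea of producing
characters from one that extends to $\Aut(S)$ is taken
from~\cite{MT,MN,Moreto}.

\begin{proposition}\label{minimal}
There is an absolute constant $c$ such that, if $M$ is a non-abelian
minimal normal subgroup of $G$ and $\ell=\log(k(G)/k(G/M))$, then
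$\log|\Aut(M)|\leq c\,\ell^{103}$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of simple factors of $M$. Say that there are $n$
of them, each isomorphic to $S$. By~\cite{BCLP} (see
also~\cite[Lemma~1]{MN}), $S$ has a non-principal irreducible character
$\theta$ that extends to $\Aut(S)$. For $\Delta\subseteq\Omega$, let
$\theta_\Delta\in\Irr(M)$ be the product of $\theta$ on the factors in
$\Delta$ and the principal character on the others. The map
$\Delta\mapsto\theta_\Delta$ is injective and $G$-equivariant. The
tensor power of $\theta$ extends to $\Aut(S)\wr\Sym(\Delta)$, so
$\theta_\Delta$ extends to its inertia group $G_\Delta$. By Gallagher's
theorem~\cite[Corollary~6.17]{Isaacs} and the Clifford correspondence,
$|\Irr(G|\theta_\Delta)|=k(G_\Delta/M)$. Therefore
\[k(G)\geq k(G/M,2^\Omega).\]
The subsets $\emptyset$ and $\Omega$ show that $\ell\geq1$, and
Proposition~\ref{subsets} gives $n=O(\ell^{100})$.

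Next, regard $S$ as one of the factors of $M$. The subgroup
$L=S\times\bC_G(S)$ contains $M$ and has index $i\leq n|\Out(S)|$ in $G$.
Since $L/M$ is a quotient of $\bC_G(S)$, we obtain from~\eqref{index}
that
\[k(G)\geq k(S)k(L/M)/i\geq k(S)k(G/M)/i^2.\]
Thus
\begin{equation}\label{simple}
\log\bigl(k(S)/|\Out(S)|^2\bigr)\leq\ell+2\log n=O(\ell).
\end{equation}
If $S=\Al_m$, then $k(S)$ is at least half the number of partitions of
$m$, and~\eqref{simple} gives $m=O(\ell^2)$. Suppose that $S$ is of Lie
type, arising from an algebraic group of rank $r$ with field parameter
$q$. (For the Suzuki and Ree groups, $q^2$ is an odd power of $2$ or
$3$.) The simply connected finite group has $q^r$ semisimple
classes~\cite{Steinberg} and center of order at most $r+1$, so
$k(S)\geq q^r/(r+1)$. Also $|\Out(S)|=O(r\log q)$ and
$\log|S|=O(r^2\log q)$. In this case~\eqref{simple} gives
$r\log q=O(\ell)$. Only finitely many simple groups remain, so in all
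cases $\log|S|=O(\ell^3)$. Finally,
\[\log|\Aut(M)|\leq n(\log|\Aut(S)|+\log n)=O(\ell^{103}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Passing to $G/\bO_\infty(N)$ does not increase $k(G)$, so we may assume
that $\bO_\infty(N)=1$. The socle of $N$ is then a direct product
$M_1\times\cdots\times M_r$ of non-abelian minimal normal subgroups of
$G$, and $N$ embeds in $\prod_i\Aut(M_i)$. Put $G_i=G/M_1\cdots M_i$ and
$\ell_i=\log(k(G_{i-1})/k(G_i))$. Applying Proposition~\ref{minimal} to
the image of $M_i$ in $G_{i-1}$, we get
\[\log|N|\leq c\sum_i\ell_i^{103}\leq c\Bigl(\sum_i\ell_i\Bigr)^{103}
\leq c\left(\log\frac{k(G)}{k(G/N)}\right)^{103}.\qedhere\]
\end{proof}

\section{Proof of Theorem B}\label{secB}

If $X$ acts on a finite abelian group $V$, then every character in
$\Irr(V)$ extends to its inertia group in $V\rtimes X$. Hence
\begin{equation}\label{semidirect}
k(V\rtimes X)=k(X,\Irr(V)).
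\end{equation}
We therefore study modules $V$ for which $k(X,V)/k(X)$ is bounded. An
irreducible module is induced from a primitive one, and the argument
depends on whether this primitive module is small or large. In both
cases we use the fact that a solvable permutation group of degree $n$
has order less than $3^n$ (see~\cite{Dixon}).

\begin{lemma}\label{small}
Let $X$ be a solvable group and let $V=W_1\oplus\cdots\oplus W_n$ be an
$\FF_pX$-module, where $X$ permutes the subspaces $W_i$ and
$1<|W_i|\leq Q$ for all $i$. If $k(X,V)\leq Ck(X)$, then $n$ is bounded
in terms of $Q$ and $C$.
\end{lemma}

\begin{proof}
Let $K=\bC_X(V)$, and let $\Theta$ be as in Lemma~\ref{clifford}. The
group $X/K$ acts faithfully on $\Gamma=\bigcup_i(W_i\setminus\{0\})$,
and $n\leq|\Gamma|\leq Qn$. The \emph{support} of a vector is the set of
summands in which it has a nonzero component. By considering supports
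and using Lemma~\ref{BP}, we see that every subgroup of $X/K$ has at
least $2^{\beta n/4}$ orbits on $V$. Lemma~\ref{clifford}(a) then gives
\[|\Theta|\,2^{\beta n/4}\leq k(X,V)\leq Ck(X).\]

Choose $\eta\in(0,1)$, depending only on $Q$, such that
$(3Q/\eta)^\eta\leq2^{\beta/8}$. Let $H\leq X/K$, and suppose that
$h\in H$ has $j\leq\eta n$ cycles on $\Gamma$. The group $\bC_H(h)$
induces a group of order less than $3^j$ on the set of cycles. The order
of the kernel of this action is at most the product of the cycle
lengths. Thus
\[|\bC_H(h)|\leq(3Qn/j)^j\leq(3Q/\eta)^{\eta n}\leq2^{\beta n/8},\]
and so $H$ has at most $2^{\beta n/8}$ classes of such elements. By
Lemma~\ref{clifford}(b), at most $C2^{-\beta n/8}k(X)$ classes of $X$
have at most $\eta n$ cycles on $\Gamma$. We may assume that $n$ is so
large that this number is at most $k(X)/2$.

Now choose a commuting pair $(x,y)\in X\times X$ uniformly at random
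and, independently, a uniformly random point $\gamma\in\Gamma$. The
class of $x$ is uniformly distributed over the classes of $X$. The group
$\GL_2(\mathbb Z)$ permutes the commuting pairs, so $x^ay^b$ has the
same distribution as $x$ whenever $\gcd(a,b)=1$.

With probability at least $1/2$, the element $x$ has more than $\eta n$
cycles. At most $\eta n/2$ of them are longer than $2Q/\eta$. Therefore,
if $m=\lceil2Q/\eta\rceil!$, then $x^m$ fixes $\gamma$ with probability
at least $\eta/(4Q)$. Put $t=\lceil8Q/\eta\rceil$ and $e=m\cdot t!$. The
expected number of $i\in\{1,\dots,t\}$ such that $(xy^i)^m$ fixes
$\gamma$ is at least $2$. So with probability at least $1/t$ there are
two such values $i\neq i'$. In that event $y^{m(i-i')}$ fixes $\gamma$,
and hence so do $y^e$ and $x^e$.

Suppose that $x^e$ and $y^e$ fix $\gamma$. Then the
$\langle x,y\rangle$-orbit of $\gamma$ has at most $e^2$ points, and
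$x^e$ and $y^e$ act trivially on its span. On an irreducible
$\langle x,y\rangle$-submodule of this span, $\langle x,y\rangle$ induces
a cyclic group $\langle g\rangle$ of order dividing $e$. Say that $x$
and $y$ act as $g^{j}$ and $g^{j'}$, where $1\leq j,j'\leq e$. If
$(a,b)=(j',-j)/\gcd(j,j')$, then $x^ay^b$ acts trivially on this
submodule.

There are at most $e^2$ possible pairs $(a,b)$. So we can fix coprime
integers $a$ and $b$ such that the following holds with probability at
least $1/(te^2)$: the $\langle x,y\rangle$-orbit of the summand
containing $\gamma$ consists of at most $e^2$ summands, and their sum
contains a nonzero vector fixed by $z=x^ay^b$. For given $(x,y)$, let
$f(x,y)$ be the number of points $\gamma$ with this property. Each orbit
of summands accounts for at most $e^2Q$ of these points. Hence $z$ fixes
at least $f(x,y)/(e^2Q)$ nonzero vectors with pairwise disjoint
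supports. The partial sums of these vectors have supports of different
sizes, so $s_V(z)\geq f(x,y)/(e^2Q)$. Taking expectations and using
Lemma~\ref{basic}(b), we obtain
\[C\geq\frac{k(X,V)}{k(X)}=\mathbb E\,s_V(x)=\mathbb E\,s_V(z)
\geq\frac{|\Gamma|}{te^4Q}\geq\frac{n}{te^4Q}.\]
As $t$ and $e$ depend only on $Q$, the proof is complete.
\end{proof}

For large primitive modules we need D.\,A.~Suprunenko's description of a
primitive maximal solvable subgroup $L^*$ of $\GL(W)$, where $W$ is a
finite vector space over $\FF_p$ (see~\cite[\S\S19--20]{Suprunenko}
or~\cite[Theorem~5.1]{OPVV}). There are normal subgroups
$U\leq F\leq B$ of $L^*$ with the following properties. The group $U$ is
the multiplicative group of a subfield $\FF_q$ of $\mathrm{End}(W)$, and
$B=\bC_{L^*}(U)$, so that $L^*/B$ embeds in $\Aut(\FF_q)$. If
$|W|=q^d$, then $F/U$ is abelian of order $d^2$ and is a faithful
completely reducible module for $B/F$. The P\'alfy--Wolf
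bound~\cite[Theorem~3.5]{MW} gives $|B:F|\leq d^{9/2}$, and therefore
\begin{equation}\label{primitive}
|L^*:U|\leq d^{13/2}\log q\leq(\log|W|)^7.
\end{equation}

\begin{proposition}\label{large}
For each $C\geq1$ there is a number $v(C)$ with the following property.
Let $X$ be a solvable group, let $V$ be an irreducible $\FF_pX$-module
with $|V|>v(C)$, and let $M\trianglelefteq X$ act faithfully on $V$.
Suppose that
\[k(X,V)\leq Ck(X/M).\]
\begin{enumerate}
\item[(a)] The Fitting height of $M$ is at most $3$.
\item[(b)] If $X'\leq M$, then $X/\bC_X(V)$ has an abelian normal
subgroup whose index is bounded by an absolute constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $k(X/M)\leq k(X)\leq k(X,V)$, we have both $k(X,V)\leq Ck(X)$ and
$k(X)\leq Ck(X/M)$. Put $H=X/\bC_X(V)$, and identify $M$ with its image
in $H$. Write $V=W_1\oplus\cdots\oplus W_n$, where $H$ permutes the
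summands transitively and the stabilizer of $W=W_1$ induces a primitive
linear group $L$ on $W$. Then $H\leq L\wr P$, where $P$ is the group
induced on the summands. Let $L^*$ be a maximal solvable subgroup of
$\GL(W)$ containing $L$, and use the notation introduced above.

Put $w=|W|=q^d$ and $\tau=1/1000$. By Lemma~\ref{small}, a bound on $w$
implies a bound on $|V|$. So by taking $v(C)$ large we may assume that
\[C\leq w^\tau\quad\text{and}\quad3(\log w)^7\leq w^\tau.\]
The subgroup $A=H\cap U^n$ is abelian and normal in $H$.
By~\eqref{primitive}, its index $i$ is at most $w^{\tau n}$.
Lemma~\ref{basic}(a) gives $C\geq|V|/|H|^2$, and hence
\begin{equation}\label{Alarge}
|A|\geq w^{(1/2-2\tau)n}.
\end{equation}

Let $A_0=A\cap M$, which we also view as a normal subgroup of $X$, and
let $X_0$ be the preimage of $A$ in $X$. Every irreducible character of
$A_0$ extends to $A$, and so to a linear character of $X_0$. Thus
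$k(X_0)=|A_0|k(X_0/A_0)$. By~\eqref{index},
$k(X)\geq|A_0|k(X/A_0)/i^2\geq|A_0|k(X/M)/i^2$, so
\begin{equation}\label{A0small}
|A_0|\leq Ci^2\leq w^{3\tau n}.
\end{equation}

Let $T$ be any normal subgroup of $H$ with $[A,T]\leq A_0$. The orbits
of $T$ on the summands have a common size $s$. We claim that
\begin{equation}\label{ds}
ds\leq2.
\end{equation}
Suppose that $T_0\leq T$ has $j$ orbits on the summands. A random
element of $T$ stabilizes a given $T_0$-orbit $\Delta$ with probability
at most $|\Delta|/s$. So some $g\in T$ stabilizes at most $n/s$ of these
orbits, and then $\langle T_0,g\rangle$ has at most $(j+n/s)/2$ orbits.
Starting from $T_0=1$, we find $g_1,\dots,g_4\in T$ that generate a
subgroup $T_1$ with at most $n/s+n/16$ orbits. Each map
$a\mapsto[a,g_j]$ is a homomorphism from $A$ to $A_0$. Also, an element
of $\bC_A(T_1)$ is determined by one coordinate from each $T_1$-orbit.
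Using~\eqref{Alarge} and~\eqref{A0small}, we get
\[w^{(1/2-14\tau)n}\leq|A|/|A_0|^4\leq|\bC_A(T_1)|\leq w^{(1/s+1/16)n/d}.\]
Hence $(1/s+1/16)/d\geq0.486$, which proves~\eqref{ds}.

To prove (a), take $T=M$. If $d=1$, then $L^*$ is metabelian and the
image of $M$ in $P$ is abelian, since $s\leq2$. So $M$ has derived
length at most $3$. If $d=2$, then $s=1$ and $M\leq(L^*)^n$. Here $F$ is
nilpotent and $L^*/F$ embeds in $\Sy_3\times\Aut(\FF_q)$, so $L^*$ has
Fitting height at most $3$.

To prove (b), take $T=H$. Then $n=s\leq2$ and $d\leq2$. Let $f$ be the
order of the image of $L$ in $\Aut(\FF_q)$, and let $g\in H$ stabilize
$W$ and induce a generator of this image. Let $A_1\leq U$ be the
projection of $A$ to the first coordinate. The $n$ projections of $A$
have the same order, and $[A_1,g]$ is the projection of
$[A,g]\leq A_0$. Therefore
\[w^{1/2-2\tau}\leq|A_1|\leq|A_0||\bC_U(g)|\leq w^{6\tau+1/f},\]
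and so $f\leq2$. It follows that $|L:L\cap U|\leq48$ and
$|H:A|\leq2\cdot48^2$.
\end{proof}

We recall that the Fitting subgroup of a solvable group is the
intersection of the centralizers of the complemented factors in any
chief series (see~\cite[A.9.13 and A.13.8]{DH}).

\begin{proof}[Proof of Theorem B]
Put $C=k(G)/k(G/N)$ and $v=v(C)$. Fix a chief series of $G$ passing
through $N$, and let $\cV$ be the set of its complemented factors below
$N$. Since $N$ centralizes the factors above $N$, we have
$\bF(N)=\bigcap_{V\in\cV}\bC_N(V)$.

Let $V=K/L\in\cV$. Then $G/L\cong V\rtimes(G/K)$, so~\eqref{semidirect}
and Lemma~\ref{basic}(a) give
\[k(G/L)/k(G/K)\geq1+1/|V|.\]
The product of these ratios over $\cV$ is at most $C$. Hence the number
of $V\in\cV$ with $|V|\leq v$ is bounded in terms of $C$. The
intersection $N_0$ of their centralizers in $N$ therefore has bounded
index in $N$.

Now suppose that $|V|>v$. Let $J/L$ be a complement to $V$ in $G/L$, and
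put $K_1=\bC_N(V)$ and $L_1=J\cap K_1$. The subgroup $L_1$ is normalized
by $J$, and $[K,L_1]\leq L\leq L_1$, so $L_1\trianglelefteq G$. Moreover
$G/L_1\cong V\rtimes X$, where $X=G/K_1$. The normal subgroup $M=N/K_1$
of $X$ acts faithfully on the irreducible module $\Irr(V)$, and
\[k(X,\Irr(V))=k(G/L_1)\leq k(G)=Ck(X/M).\]
By Proposition~\ref{large}(a), $N/\bC_N(V)$ has Fitting height at most
$3$. Since $N_0/\bF(N)$ embeds in a direct product of such groups, we
conclude that $N_0\leq\bF_4(N)$.
\end{proof}

We know of no example that rules out the following common strengthening
of Theorem~B and the qualitative form of Theorem~A.

\begin{question}\label{question}
Let $N$ be a normal subgroup of a finite group $G$. Is $|N:\bF(N)|$
bounded in terms of $k(G)/k(G/N)$?
\end{question}

\section{Characters of small degree and an example}\label{secC}

We first answer Question~\ref{question} for $N=G'$. Write
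\[\kappa(G):=k(G)/|G:G'|,\]
so that $1/\kappa(G)$ is the proportion of linear characters in
$\Irr(G)$. We say that $\chi\in\Irr(G)$ is \emph{$j$-abelian} if there
is $A\trianglelefteq G$ with $|G:A|\leq j$ and $A'\leq\Ker(\chi)$. Such
a character has degree at most $j$. Conversely, by Jordan's
theorem~\cite[Theorem~14.12]{Isaacs}, every irreducible character of
degree at most $D$ is $j$-abelian for some $j$ depending only on $D$.

\begin{lemma}\label{kappa}
Let $G$ be a finite group.
\begin{enumerate}
\item[(a)] If $H\leq G$, then $\kappa(H)\leq|G:H|^2\kappa(G)$.
\item[(b)] If $N\trianglelefteq G$, then $\kappa(G/N)\leq\kappa(G)$.
\item[(c)] Suppose that the kernels of the irreducible characters of
degree at most $D$ intersect trivially. Then $G$ has an abelian normal
subgroup $A$ such that $|G:A|$ and $|G'|$ are bounded in terms of $D$
and $\kappa(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
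Part (a) follows from~\eqref{index} and the inequality
$|H:H'|\geq|G:G'|/|G:H|$. The group $\Irr(G/G')$ acts on $\Irr(G)$ by
multiplication. Under this action $\Irr(G/N)$ has $|G'N:G'|$ pairwise
disjoint translates, which gives (b).

The stabilizer of $\chi\in\Irr(G)$ consists of constituents of
$\chi\overline\chi$, so it has order at most $\chi(1)^2$. Hence the
characters of degree at most $D$ form at most $D^2\kappa(G)$ orbits.
Applying Jordan's theorem to one character from each orbit and
intersecting, we find $A\trianglelefteq G$ of bounded index such that
$A'$ lies in the kernel of every irreducible character of degree at most
$D$. In the situation of (c), $A$ is abelian. Then
$k(G)\geq|G|/|G:A|^2$ by~\eqref{index}, so $|G'|\leq|G:A|^2\kappa(G)$.
\end{proof}

\begin{theorem}\label{linear}
Let $G$ be a finite group. Then $|G':\bF(G')|$ is bounded in terms of
$\kappa(G)$. Moreover, $G$ has a normal subgroup with nilpotent derived
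subgroup whose index is bounded in terms of $\kappa(G)$.
\end{theorem}

\begin{proof}
Here ``bounded'' means bounded in terms of $\kappa(G)$. Put
$R=\bO_\infty(G)$. By Lemma~\ref{kappa}(b) and Theorem~A, the group
$(G/R)'$ has bounded order. Its centralizer in $G/R$ is solvable and
normal, and hence trivial. So $|G:R|$ is bounded, and then
$C:=\kappa(R)$ is bounded by Lemma~\ref{kappa}(a).

Let $V$ be a complemented chief factor of $R$ such that
$X=R/\bC_R(V)$ is nontrivial. Then $V\rtimes X$ is a quotient of $R$, and
its derived subgroup contains $V$. By~\eqref{semidirect} and
Lemma~\ref{kappa}(b), we have $k(X,\Irr(V))\leq Ck(X/X')$. It follows
that $X$ has an abelian normal subgroup of bounded index. This is clear
if $|V|\leq v(C)$, and otherwise it follows from
Proposition~\ref{large}(b) with $M=X'$. Thus all the irreducible
characters of $X$ have bounded degree.

Letting $V$ vary, we see that $\bF(R)=\bF(G)$ is an intersection of
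kernels of irreducible characters of $R$ of bounded degree. By inducing
these characters, we see that the same holds with $G$ in place of $R$.
Both assertions now follow from parts (b) and (c) of Lemma~\ref{kappa},
applied to $G/\bF(G)$.
\end{proof}

It remains to pass from characters of small degree to linear
characters. For $\chi\in\Irr(G)$, let
$\bZ(\chi)=\{g\in G\mid|\chi(g)|=\chi(1)\}$, and let $\Sigma(\chi)$ be
the set of maximal normal subgroups of $G$ that contain $\bZ(\chi)$.
This set is nonempty if $\chi$ is nonlinear.

\begin{lemma}\label{sigma}
If $\chi\in\Irr(G)$ is $j$-abelian, then $|G:G'\bZ(\chi)|\leq j^{j+1}$.
The size of $\Sigma(\chi)$ and the indices of its members are bounded in
terms of $j$.
\end{lemma}

\begin{proof}
We may assume that $\chi$ is faithful. Then $G$ has an abelian normal
subgroup $A$ of index $i\leq j$, and $A$ is generated by at most
$\chi(1)\leq j$ elements. For $a\in A$, the product of the conjugates of
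$a$ over a transversal of $A$ in $G$ is central, and it is congruent to
$a^i$ modulo $G'$. So the image of $A$ in $G/G'\bZ(G)$ has order at most
$j^j$. This proves the first assertion. The second follows because every
member of $\Sigma(\chi)$ contains $G'\bZ(G)$ or $A$.
\end{proof}

\begin{lemma}\label{popular}
Let $\cT\subseteq\Irr(G)$ be a set of nonlinear $j$-abelian characters
with $|\cT|\geq\varepsilon k(G)$, where $\varepsilon>0$. Then some
maximal normal subgroup of $G$ belongs to $\Sigma(\theta)$ for at least
$\delta|\cT|$ characters $\theta\in\cT$, where $\delta>0$ depends only on
$\varepsilon$ and $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{sigma}, there is $s=s(j)$ such that
$|\Sigma(\varphi)|\leq s$ for every $j^2$-abelian character $\varphi$.
Let $\eta|\cT|$ be the largest number of $\theta\in\cT$ whose sets
$\Sigma(\theta)$ have a common member. We show that
$\eta\geq\varepsilon/(2s^2j^2)$. We may assume that $s\eta\leq1/2$.

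For $\theta\in\cT$, the set $\Sigma(\theta)$ meets $\Sigma(\psi)$ for at
most $s\eta|\cT|$ characters $\psi\in\cT$. We can therefore choose
$\theta_1,\dots,\theta_t\in\cT$, with $t\geq1/(s\eta)$, such that the
sets $\Sigma(\theta_i)$ are pairwise disjoint. There are at least
$t|\cT|/2$ pairs $(i,\psi)$ with $\psi\in\cT$ and
$\Sigma(\theta_i)\cap\Sigma(\psi)=\emptyset$.

For such a pair we have $\bZ(\theta_i)\bZ(\psi)=G$. So the only common
irreducible constituent of $\theta_i\overline{\theta_i}$ and
$\psi\overline\psi$ is $1_G$, and $\varphi=\theta_i\psi$ is irreducible.
It is $j^2$-abelian, and $\bZ(\varphi)=\bZ(\theta_i)\cap\bZ(\psi)$, so
that $\Sigma(\theta_i)\subseteq\Sigma(\varphi)$. A given $\varphi$ thus
arises for at most $s$ values of $i$. Given $\varphi$ and $i$, the
character $\psi$ is a constituent of $\varphi\overline{\theta_i}$ of
degree $\varphi(1)/\theta_i(1)$, so there are at most $j^2$
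possibilities for it. Hence $t|\cT|/2\leq sj^2k(G)$, which gives the
required bound on $\eta$.
\end{proof}

\begin{proposition}\label{reduction}
Suppose that at least $\varepsilon k(G)$ irreducible characters of $G$
are $j$-abelian, where $\varepsilon>0$. Then $G$ has a subgroup $H$ such
that $|G:H|$ and $\kappa(H)$ are bounded in terms of $\varepsilon$ and
$j$.
\end{proposition}

\begin{proof}
We argue by induction on the integer $j$. If $j=1$, take $H=G$. In what
follows, ``bounded'' means bounded in terms of $\varepsilon$ and $j$. A
subset of $\Irr(H)$ is \emph{dense} if its size is at least $k(H)$
divided by a bounded number.

Suppose that $H\trianglelefteq G$ has bounded index, and choose an
irreducible constituent $\theta_\chi$ of $\chi_H$ for each
$\chi\in\Irr(G)$. The fibers of $\chi\mapsto\theta_\chi$ have size at
most $|G:H|$. By~\eqref{index}, a subset of $\Irr(G)$ is dense if and
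only if its image is dense. If $\chi$ is $j$-abelian, then so is
$\theta_\chi$.

Let $r$ be the least integer with $2^r>j^{j+1}$. We construct normal
subgroups $G=H_0>H_1>\cdots>H_r$ of bounded index, together with dense
sets $\cS_i\subseteq\Irr(G)$ of $j$-abelian characters, such that
\[\bZ(\chi)\leq H_i\quad\text{for all }\chi\in\cS_i.\]
Let $\cS_0$ consist of all the $j$-abelian characters. Given $H_i$ and
$\cS_i$, consider the constituents $\theta_\chi\in\Irr(H_i)$ for
$\chi\in\cS_i$. If $\theta_\chi$ is linear for at least half of these
$\chi$, then $\kappa(H_i)$ is bounded and we are done. Otherwise,
Lemmas~\ref{popular} and~\ref{sigma} give a maximal normal subgroup $M$
of $H_i$ of bounded index and a dense set $\cS_{i+1}\subseteq\cS_i$ such
that $\bZ(\theta_\chi)\leq M$ for all $\chi\in\cS_{i+1}$. Since
$\bZ(\chi)\leq H_i$, we have $\bZ(\chi)\leq\bZ(\theta_\chi)\leq M$ for
these $\chi$. So we can take $H_{i+1}$ to be the core of $M$ in $G$.

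Now $|G:H_r|\geq2^r>j^{j+1}$, so $G/H_r$ is non-abelian by
Lemma~\ref{sigma}. For $\chi\in\cS_r$, choose
$A_\chi\trianglelefteq G$ of index at most $j$ with
$A_\chi'\leq\Ker(\chi)$. Since $\Ker(\chi)\leq H_r$, the group
$A_\chi H_r/H_r$ is abelian, and hence $A_\chi H_r<G$. There are
boundedly many subgroups above $H_r$, so one proper normal subgroup $B$
equals $A_\chi H_r$ for a dense set of characters $\chi$. For these
$\chi$ we have $|B:A_\chi|\leq j/2$. Thus $B$ has a dense set of
$\lfloor j/2\rfloor$-abelian characters, and the induction hypothesis
applied to $B$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Jordan's theorem and Proposition~\ref{reduction}, $G$ has a subgroup
$H_1$ such that $|G:H_1|$ and $\kappa(H_1)$ are bounded in terms of
$\varepsilon$ and $D$. By Theorem~\ref{linear}, $H_1$ has a subgroup
$H_2$ of bounded index with $H_2'$ nilpotent. Let $H$ be the core of
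$H_2$ in $G$. Then $H'$ is nilpotent, $|G:H|$ is bounded, and
$\kappa(H)$ is bounded by Lemma~\ref{kappa}(a).
\end{proof}

We finish with the example announced in the introduction. It uses
groups of truncated skew polynomials of the kind studied by
J.\,M.~Riedl~\cite{Riedl}. Fix $n$, let $e>n$ be a prime, and put
$q=2^e$. Consider the ring of polynomials in $x$ over $\FF_q$ subject to
$xa=a^2x$ for $a\in\FF_q$ and $x^{n+1}=0$. The elements with constant
term $1$ form a group $P$ of order $q^n$. Since $2^i-1$ is prime to
$q-1$ for $1\leq i\leq n$, the unit group $G=P\rtimes\FF_q^\times$ is a
Frobenius group.

Let $g=1+ax^i+\cdots$ and $h=1+bx^j+\cdots$, with $a,b\neq0$ and
$i+j\leq n$. If $g$ and $h$ commute, then $b^{2^i-1}=a^{2^j-1}$, and this
determines $b$. Hence $|\bC_P(g)|\leq2^{n-i}q^i$. There are
$(q-1)q^{n-i}$ elements $g$ of this form, so
\[k(P)=\frac1{|P|}\sum_{g\in P}|\bC_P(g)|<1+2^n(q-1).\]
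It follows that $G$ has $q-1$ linear characters and fewer than $2^n$
nonlinear irreducible characters. Therefore $k(G)/k(G/P)=\kappa(G)$
tends to $1$ as $e\to\infty$.

An abelian normal subgroup $A$ of $P$ satisfies $|A|\leq k(P)|P:A|$. By
induction, if $P$ has derived length $d$, then $|P|\leq k(P)^{2^d-1}$.
As $k(P)\leq q^2$, we get $2^{d+1}>n$. So the derived length of the
Fitting subgroup cannot be bounded in Theorem~B or in Theorem~C, even if
almost all the irreducible characters are linear.

\end{document}
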